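# A short proof of Manin's conjecture for the cubic surface with a $\mathbf D_5$ singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary and self-contained proof of the Browning–Derenthal asymptotic formula for rational points of bounded height on the cubic surface $x_3x_0^2+x_0x_2^2+x_2x_1^2=0$. The proof also removes the factor $\log\log B$ from their error term.

## 1. Introduction

The cubic surface
$$S:\quad x_3x_0^2+x_0x_2^2+x_2x_1^2=0$$
has one singular point, of type $\mathbf D_5$. It contains three lines, whose union is the locus $x_0x_2=0$ on $S$. The height of a rational point with coprime integer coordinates is $\max|x_i|$. Let $N(B)$ be the number of rational points of $S$ that lie off the lines and have height at most $B$.

**Theorem.** *For $B\ge3$,*
$$N(B)=\frac{\omega_\infty\prod_p\omega_p}{230400}\,B(\log B)^6+O\big(B(\log B)^5\big),$$
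*where*
$$\omega_p=\Big(1-\frac1p\Big)^7\Big(1+\frac7p+\frac1{p^2}\Big),\qquad
\omega_\infty=\int_{\substack{|x_0|,|x_1|,|x_2|\le1,\ x_2\ge0\\ |x_0^{-2}(x_0x_2^2+x_2x_1^2)|\le1}}\frac{dx_0\,dx_1\,dx_2}{x_0^2}.$$

**Previous work.** Browning and Derenthal [1] proved this formula with error term $O(B(\log B)^5\log\log B)$, and checked that it agrees with the conjectures of Manin and Peyre. To my knowledge theirs is the only proof, and the best error term, in the literature.

They pass to a universal torsor with ten variables and perform nine summations. The first two rest on refinements of lemmas from [3], [4] and [5], including estimates for sawtooth sums that use Vaaler's approximation and exponential sums with a real phase. The other seven use the general machinery of Derenthal [2].

**What is new.** Besides the sharper error term, there are four simplifications.

1. Writing three fractions in lowest terms gives the height directly. This replaces the construction of the torsor (§2).
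2. The only congruence count needed is for $v\equiv\gamma w^2\pmod Q$ in a rectangle. No sawtooth sums or real phases occur (§3).
3. The next two variables are summed together, using only the trivial bound for character sums. The two cases of [1] need no separate treatment (§4).
4. The last six summations and the volume computation become one mean value of a multiplicative function (§5).

No result of the cited papers is used. We assume only textbook facts, such as Mertens' estimate and the mean value of the divisor function.

**Borrowed ideas.** Our $u,v,w$ are the variables $\eta_7,\eta_8,\alpha_1$ of [1]. As there, we sum over $w$ first, obtain cancellation from quadratic Gauss sums, and then exploit the longer of the ranges of $u$ and $v$. It is remarked in [1], though not used, that the relevant cone is a difference of two simplicial cones; this underlies (12) below. Real characters are applied to related congruences by Heath-Brown [6] and Baier–Derenthal [7]. Approximation by rectangles is classical. It appears in this subject in work of Le Boudec [8], who also uses error factors of bounded mean like our $\sigma$ [9].

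**Notation.** Put $\mathcal L=\log B$ and $\delta=1/20$. Let $\tau^*(n)$ be the number of squarefree divisors of $n$, and let $\phi^*(n)=\phi(n)/n$. The length of an interval $I$ is $|I|$. Intervals may be empty or single points.

## 2. The height

We must count the points $(1:x:y:-y(y+x^2))$ with $x\in\mathbb Q$ and $y\in\mathbb Q^\times$. Let $u$ be the greatest common divisor of the denominator of $x$ and the numerator of $y$. This gives a unique representation $x=w/(ur)$, $y=uv/d$ by integers with $r,d,u\ge1$, $v\ne0$ and
$$(u,d)=(v,rd)=(w,ur)=1.\tag{1}$$
Define coprime integers $m$ and $e\ge1$ by
$$u^2(y+x^2)=\frac{u^3v}{d}+\frac{w^2}{r^2}=\frac me.\tag{2}$$
All three fractions are in lowest terms. Hence $(r,d,e)$ is *admissible*, by which we mean that for each prime $p$ the largest of $\operatorname{ord}_p r^2$, $\operatorname{ord}_p d$, $\operatorname{ord}_p e$ occurs at least twice. In particular $r^2\mid de$ and $e\mid r^2d$. Thus
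$$ude\cdot\big(1,x,y,-y(y+x^2)\big)=(ude,\ dew/r,\ u^2ve,\ -vm)\tag{3}$$
is an integer vector.

This vector is primitive. Suppose that $p$ divides all four entries. If $p\mid e$, then $p\nmid m$, and $p\mid rd$ gives $p\nmid v$, which is impossible. So $p\nmid e$. The third entry gives $p\mid uv$, so $p\nmid d$. The first entry then gives $p\mid u$, so $p\nmid w$. Hence $p\nmid dew$, a contradiction.

**The region.** Fix an admissible triple and put
$$U=\frac B{de},\qquad V=\frac dU=\frac{d^2e}B,\qquad W=rU.$$
With $(s,t,\xi)=(u/U,v/V,w/W)$, the vector (3) equals $B\cdot(s,\xi,s^2t,-t(s^3t+\xi^2))$. So the height is at most $B$ exactly when $(s,t,\xi)$ lies in
$$\mathcal R=\{0<s\le1,\ \ 0<|t|\le s^{-2},\ \ |\xi|\le1,\ \ \psi_-\le\xi^2\le\psi_+\},\qquad \psi_\pm=-s^3t\pm\frac1{|t|}.$$
In the integral $\omega_\infty$, the symmetry $\mathbf x\mapsto-\mathbf x$ lets us replace $x_2\ge0$ by $x_0>0$. Substituting $(x_0,x_1,x_2)=(s,\xi,s^2t)$ then gives
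$$\omega_\infty=\operatorname{vol}\mathcal R=\iint g(s,t)\,ds\,dt,\qquad g(s,t)=\operatorname{meas}\{\xi:(s,t,\xi)\in\mathcal R\}.$$

**The congruence.** Put
$$M=\operatorname{lcm}(r^2,d),\quad q=M/e,\quad a=M/d,\quad b=M/r^2,\quad F=au^3v+bw^2.$$
The sum in (2) is $F/M$, so it has denominator $e$ exactly when
$$(F,M)=q.\tag{4}$$
Let $f_u(v,w)$ be the indicator function of conditions (1) and (4). We have shown that
$$N(B)=\sum_{de\le B}N(r,d,e),\qquad N(r,d,e)=\sum_{(u/U,\,v/V,\,w/W)\in\mathcal R}f_u(v,w).\tag{5}$$
Here and below, only admissible triples $(r,d,e)$ are summed.

Call a prime $p$ *balanced* if $\operatorname{ord}_p r^2=\operatorname{ord}_p d>0$. Let $c$ be the product of the balanced primes, so that $c^2\mid d$. Under (1), a balanced prime does not divide $abuvw$. Any other prime factor of $M$ divides exactly one of the two terms of $F$, and so does not divide $F$.

By admissibility, every prime factor of $q$ is balanced. Hence $q\mid(r^2,d)$ and $q^2e=qM\le r^2d$. Since $VW=rd$, we obtain
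$$d^{1/2}\le e^{-1/2}\,\frac{VW}q,\qquad \frac{UVW}q=\frac{Br}M.\tag{6}$$

Throughout §§3–4 the triple is fixed, with $de\le B$.

## 3. The sum over $w$

If $f(v,w)$ is a function on $\mathbb Z^2$ that is periodic in $w$, let $\bar f(v)$ be its mean over $w$. For bounded intervals $I,J$ put
$$\Delta(f;I,J)=\sum_{v\in I}\Big(\sum_{w\in J}f(v,w)-|J|\bar f(v)\Big).$$

**Lemma 1.** *Let $\gamma$ and $Q\ge1$ be integers, and let $f$ be the indicator function of $v\equiv\gamma w^2\pmod Q$. Then*
$$\Delta(f;I,J)\ll Q^{1/2}\log^2(2Q)+|I|/Q.$$

*Proof.* Only multiples $v$ of $(\gamma,Q)$ contribute. Dividing $v,\gamma,Q$ and $I$ by this number, we may assume $(\gamma,Q)=1$. Since $\sum_{v\in I}\bar f(v)\le|I|/Q+1$, we may also replace $|J|$ by the number of integers in $J$.

With $z=\exp(2\pi i/Q)$, Fourier inversion gives
$$f(v,w)=\frac1{Q^2}\sum_{-Q/2<j,k\le Q/2}G(j,k)z^{-jv-kw},\qquad G(j,k)=\sum_{x\bmod Q}z^{j\gamma x^2+kx}.$$
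The terms with $k=0$ add up to $\bar f(v)$.

Let $h=(j,Q)$. The shift $x\mapsto x+Q/h$ shows that $G(j,k)=0$ unless $h\mid k$. In particular $G(0,k)=0$ for $k\ne0$. Squaring out gives
$$|G(j,k)|^2\le Q\,\#\{y\bmod Q:\ 2jy\equiv0\}\le2hQ.$$
For $jk\ne0$, the sum of $z^{-jv-kw}$ over $I\times J$ is $O(Q^2/|jk|)$. These terms therefore contribute
$$\ll\sum_{h\mid Q}(hQ)^{1/2}\Big(\frac{\log 2Q}{h}\Big)^2\ll Q^{1/2}\log^2(2Q).\qquad\square$$

Put $\rho(u,v)=\bar f_u(v)$ and $T=\tau^*(r)\tau^*(e)^2$. Replacing the sum over $w$ in (5) by its expected value gives
$$N_0(r,d,e)=W\sum_{u\ge1}\sum_{v\ne0}\rho(u,v)\,g(u/U,v/V).$$

**Proposition 2.** *We have*
$$N(r,d,e)-N_0(r,d,e)\ll\frac{Br}M\Big(\frac{T\mathcal L^3}{e^{1/4}}+\frac Tr\Big).$$

*Proof.* Fix $u\le U$ coprime to $d$, and put $s=u/U$.

*Rectangles.* Condition (4) is detected by $\sum_{j_0\mid e}\mu(j_0)\mathbf 1[j_0q\mid F]$. Under (1), only $j_0\mid c$ contribute. For these, $Q=j_0q$ divides $M$ and has only balanced prime factors, so $Q\mid d$.

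If $Q\mid F$ and $(w,ur)=1$, then $v$ is automatically coprime to $Q$. The other prime factors of $rd$ divide $e$, because $M=qe$. Two more Möbius inversions therefore give
$$f_u(v,w)=\sum_{j_0\mid(c,e)}\ \sum_{\substack{j_1\mid e\\(j_1,j_0q)=1}}\ \sum_{j_2\mid ur}\mu(j_0)\mu(j_1)\mu(j_2)\,\mathbf 1[\,j_1\mid v,\ j_2\mid w,\ j_0q\mid F\,].$$
There are at most $T\tau^*(u)$ nonzero terms. In each, write $v=j_1v'$ and $w=j_2w'$. As $au^3j_1$ is invertible modulo $Q$, the congruence takes the form $v'\equiv\gamma w'^2\pmod Q$. Lemma 1, applied to $I/j_1$ and $J/j_2$, gives
$$\Delta(f_u;I,J)\ll T\tau^*(u)\big(d^{1/2}\mathcal L^2+|I|/q\big).\tag{7}$$
Also, a unit modulo $q$ has at most $2\tau^*(q)\le2T$ square roots, so
$$\rho(u,v)\le2T/q.\tag{8}$$

*From rectangles to $\mathcal R$.* For $0<|t|\le s^{-2}$, the fibre of $\mathcal R$ over $(s,t)$ is the difference of two nested intervals centred at $0$:
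$$\{|\xi|\le1,\ \xi^2\le\psi_+\}\setminus\{|\xi|\le1,\ \xi^2<\psi_-\}.$$
Both $\psi_\pm$ are monotone in $t$ on each of the four ranges cut out by $0$ and $\pm s^{-3/2}$. So it suffices to bound $O(1)$ sums
$$D=\sum_{v\in I}\Big(\sum_{w\in J_v}f_u(v,w)-|J_v|\rho(u,v)\Big).$$
Here $I$ is an interval in $0<|v|\le V/s^2$, and $J_v\subset[-W,W]$ is an interval centred at $0$ whose length is monotone in $v$.

Let $K\ge1$ be an integer. Split $I$ into at most $K+1$ intervals according to the value of $\lfloor K|J_v|/(2W)\rfloor$. On each of them, $J_v$ lies between two fixed intervals whose lengths differ by $2W/K$. Since $f_u\ge0$, we can apply (7) to these two, and bound the difference of their main terms by (8). As $I$ contains at most $V/s^2$ integers, this gives
$$D\ll T\tau^*(u)\Big(Kd^{1/2}\mathcal L^2+\frac V{qs^2}+\frac{VW}{Kqs^2}\Big).$$
Take $K=\lceil e^{1/4}/(s\mathcal L)\rceil$. By (6),
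$$D\ll T\tau^*(u)\frac{VW}q\Big(\frac{\mathcal L^2}{e^{1/2}}+\frac{\mathcal L}{e^{1/4}s}+\frac1{Ws^2}\Big).$$
The sums of $\tau^*(u)$, $\tau^*(u)/s$ and $\tau^*(u)/s^2$ over $u\le U$ are $O(U\mathcal L)$, $O(U\mathcal L^2)$ and $O(U^2)$ respectively. The proposition follows from $W=rU$ and (6). $\square$

## 4. The sum over $u$ and $v$

**Lemma 3.** *We have*
$$s|t|\,g(s,t)\ll\big(s\min(|t|,|t|^{-1})\big)^{2\delta}.$$
*Every line parallel to a coordinate axis splits into $O(1)$ intervals on which $g$ is monotone.*

*Proof.* The function $g$ vanishes unless $0<s\le1$ and $0<|t|\le s^{-2}$. In that range $g=2\sqrt{\psi_+^*}-2\sqrt{\psi_-^*}$, where $\psi^*=\min(1,\max(\psi,0))$. Hence $g\ll\min(1,|t|^{-1/2})$. This proves the bound for $|t|\le1$.

We also have $g\ll|st|^{-3/2}$. If $s^3t^2\le1$, this follows from $g\ll|t|^{-1/2}$. If $s^3t^2>1$, then $g=0$ for $t>0$, while for $t<0$
$$g\le2\sqrt{\psi_+}-2\sqrt{\psi_-}=\frac4{\sqrt{|t|(s^3t^2+1)}+\sqrt{|t|(s^3t^2-1)}}.\tag{9}$$
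Thus $g\ll(|t|^{-1/2})^{2/5}(|st|^{-3/2})^{3/5}=s^{-9/10}|t|^{-11/10}$, which proves the bound for $|t|\ge1$.

Cut a line at the $O(1)$ points where $s\in\{0,1\}$, $t=0$, $s^2|t|=1$ or $\psi_\pm\in\{0,1\}$. These include the points with $s^3t^2=1$, so both $\psi_\pm$ are monotone on each piece. On a piece where $g\ne0$, either at most one of $\psi_\pm^*$ varies, or equality holds in (9). In both cases $g$ is monotone. $\square$

**Lemma 4.** *Let $\alpha,\beta:\mathbb N\to[-1,1]$ and $\bar\alpha,\bar\beta\in[-1,1]$. Suppose that for all $Z>0$*
$$\Big|\sum_{u\le Z}\alpha(u)-\bar\alpha Z\Big|+\Big|\sum_{v\le Z}\beta(v)-\bar\beta Z\Big|\le EZ^{1-\delta}.$$
*For either sign, put $\Sigma=(UV)^{-1}\sum_{u,v\ge1}\alpha(u)\beta(v)g(u/U,\pm v/V)$. Then:*

(a) $\Sigma=\bar\alpha\bar\beta\iint_{s,t>0}g(s,\pm t)\,ds\,dt+O(EU^{-\delta}+EV^{-\delta})$;

(b) $\Sigma\ll V^\delta$;

(c) $\Sigma\ll E(UV)^{-\delta/2}$ *if $\bar\alpha=\bar\beta=0$.*

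*Proof.* Decompose into boxes $X<s\le2X$, $Y<|t|\le2Y$, where $X,Y\in2^{\mathbb Z}$ and $X\le1$. By Lemma 3, on such a box $g\ll\Gamma/(XY)$ with $\Gamma=(X\min(Y,Y^{-1}))^{2\delta}$. Note that
$$\sum_{X,Y}\Gamma\cdot(X^{-\delta}+Y^{-\delta}+Y^\delta)\ll1.\tag{10}$$
A box involves at most $2UX$ values of $u$ and at most $2VY$ values of $v$.

By partial summation and piecewise monotonicity, for each $t$ in the box
$$\frac1U\sum_{X<u/U\le2X}\alpha(u)g(u/U,t)=\bar\alpha\int_X^{2X}g(s,t)\,ds+O\Big(\frac{E\Gamma}{Y}(UX)^{-\delta}\Big).$$
So replacing the sum over $u$ by its integral changes the contribution of the box by $O(E\Gamma(UX)^{-\delta})$. Likewise, replacing the sum over $v$, before or afterwards, changes it by $O(E\Gamma(VY)^{-\delta})$. By (10), the total costs are $O(EU^{-\delta})$ and $O(EV^{-\delta})$.

Making both replacements gives (a). Making only the cheaper one gives (c). Finally, a box contributes $O(\Gamma)$ trivially, and contributes nothing unless $2VY\ge1$. Its contribution is therefore $O(\Gamma(VY)^\delta)$, and (10) gives (b). $\square$

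For a prime $p$, write $(n,k,l)=(\operatorname{ord}_pr,\operatorname{ord}_pd,\operatorname{ord}_pe)$ and $\lambda=1-1/p$. Define
$$\sigma=\prod_{p\mid M}(1+p^{-\delta}),\qquad\theta=\prod_p\theta_p,\qquad
\theta_p=\begin{cases}1-p^{-2}&\text{if }n=k=l=0,\\ \lambda^2&\text{if exactly one of }n,k,l\text{ is }0,\\ \lambda^2(1-2/p)&\text{if }2n=k=l>0,\\ \lambda^3&\text{otherwise.}\end{cases}$$

**Proposition 5.** *We have*
$$N_0(r,d,e)=\frac{Br}M\Big\{\omega_\infty\theta\,\mathbf 1[V>1]+O\Big(\sigma^2\big(U^{-\delta}+\min(V,V^{-1})^\delta+(c^2/d)^{\delta/2}\big)\Big)\Big\}.$$

*Proof.* At a balanced prime $u$ is a unit, and the substitution $w=ux$ gives $F=u^2(auv+bx^2)$. At all other primes, (4) follows from (1). By the Chinese remainder theorem,
$$\rho(u,v)=\alpha(u)\beta(v)P(uv),$$
where
$$\alpha(u)=\mathbf 1[(u,d)=1]\prod_{p\mid u,\ p\nmid r}\Big(1-\frac1p\Big),\qquad\beta(v)=\mathbf 1[(v,M)=1].$$
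Here $P(m)$, for $m$ coprime to $c$, is the density of the integers $x$ coprime to $r$ such that $(am+bx^2,M)$ and $q$ have the same $p$-part for each $p\mid c$.

*Expanding $P$.* The value $P(m)$ depends only on the class of $m$ in the finite group $\prod_{p\mid c}\mathbb Z_p^\times/(\mathbb Z_p^\times)^2$. Hence $P=\sum_\chi P_\chi\chi$, summed over the characters of this group. We regard these as real primitive Dirichlet characters. Their conductors $C_\chi$ divide $4c$, and each conductor occurs at most twice. So
$$\sum_\chi C_\chi^\delta\ll\prod_{p\mid c}(1+p^\delta)\le\sigma c^\delta.\tag{11}$$

Since $P\ge0$, every $|P_\chi|$ is at most the mean value $P_1$. To compute it, fix a unit $x$ and count the suitable units $m$ modulo $p^{2n}$, for each $p\mid c$. If $l<2n$, there are $\phi(p^l)$ of them. If $l=2n$, they are the units outside one nonzero class modulo $p$. Therefore
$$qP_1=\phi^*(r)\prod_{p\mid c}\pi_p\le1,\qquad
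\pi_p=\begin{cases}\lambda^{-1}&\text{if }l=0,\\1&\text{if }0<l<2n,\\ \lambda^{-1}(1-2/p)&\text{if }l=2n.\end{cases}$$

*Partial sums.* Each of $\alpha(m)$ and $\beta(m)$ has the form
$$\prod_{p\mid m}(1-\epsilon_p)=\sum_{j\mid m}\mu(j)\epsilon_j,\qquad\epsilon_j=\prod_{p\mid j}\epsilon_p,$$
where $0\le\epsilon_p\le1$, and $\epsilon_p\le1/p$ for $p\nmid M$. Thus $\sum_j\mu^2(j)\epsilon_jj^{\delta-1}\ll\sigma$. By periodicity, for all $Z>0$,
$$\sum_{m\le Z}\chi(m)-\mathbf 1[\chi=1]Z\ll\min(Z,C_\chi)\le C_\chi^\delta Z^{1-\delta}.$$
Apply this with $Z/j$ in place of $Z$, and sum over all $j$ with weights $\mu(j)\epsilon_j\chi(j)$. We find that $\alpha\chi$ and $\beta\chi$ satisfy the hypothesis of Lemma 4 with $E\ll\sigma C_\chi^\delta$. Their means vanish if $\chi\ne1$. For $\chi=1$ the means are
$$\bar\alpha=\phi^*(d)\prod_{p\nmid M}(1-p^{-2}),\qquad\bar\beta=\phi^*(M).$$
Comparing Euler factors gives $qP_1\bar\alpha\bar\beta=\theta$.

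*Conclusion.* By (6),
$$N_0(r,d,e)=\frac{Br}M\sum_\chi\frac{qP_\chi}{UV}\sum_{u\ge1}\sum_{v\ne0}(\alpha\chi)(u)\,(\beta\chi)(v)\,g(u/U,v/V).$$
Treat the two signs of $v$ separately. For $\chi=1$, use Lemma 4(a) if $V>1$ and Lemma 4(b) if $V\le1$. For $\chi\ne1$, use Lemma 4(c) together with $UV=d$, $|qP_\chi|\le1$ and (11). $\square$

## 5. The sum over $r,d,e$

Admissibility is a condition on the exponents $(n,k,l)$ at each prime separately. The $p$-part of $r/M$ is $p^{-h}$, where $h=\max(2n,k)-n$. Since $n,k,l\le2h$, only the zero triple has $h=0$, and each $h\ge1$ arises from $O(h^3)$ triples. Exactly six triples have $h=1$. We call them *basic*.

| $(n,k,l)$ | $(1,2,2)$ | $(1,2,1)$ | $(0,1,1)$ | $(1,1,2)$ | $(1,0,2)$ | $(1,2,0)$ | product |
|---|---|---|---|---|---|---|---|
| $k+l$ | 4 | 3 | 2 | 3 | 2 | 2 | $A_1=288$ |
| $2k+l$ | 6 | 5 | 3 | 4 | 2 | 4 | $A_2=2880$ |

**Lemma 6.** *Let $\Theta=\prod_p\Theta_p$ be either $\theta$ or $\sigma^2$, and let $\kappa\in\{1,2\}$. For $X\ge1$,*
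$$\sum_{d^\kappa e\le X}\Theta\,\frac rM=\frac{C(\Theta)}{6!\,A_\kappa}(\log X)^6+O\big((\log2X)^5\big),\qquad C(\Theta)=\prod_p\Big(\lambda^6\sum_{n,k,l}\Theta_p\,p^{-h}\Big).$$

*Proof.* Let $a_1,\dots,a_6$ be the values of $\kappa k+l$ at the basic triples. Define coefficients $D_m$ by
$$\sum_{r,d,e}\Theta\,\frac rM\,(d^\kappa e)^{-z}=\Big(\sum_{m\ge1}\frac{D_m}{m^z}\Big)\prod_{i=1}^6\zeta(1+a_iz).$$
The Euler factor of $\sum D_mm^{-z}$ is
$$\prod_{i=1}^6(1-p^{-1-a_iz})\sum_{n,k,l}\Theta_p\,p^{-h-(\kappa k+l)z}.$$
We have $\Theta_p=1+O(p^{-\delta})$ uniformly, and $\Theta_p=1+O(p^{-2})$ at the zero triple. So on expanding, the terms $p^{-1-a_iz}$ cancel up to a factor $O(p^{-\delta})$. As $\kappa k+l\le6h$, the absolute values of the resulting terms at $z=-\delta/12$ add up to $1+O(p^{-1-\delta/2})$. Hence
$$\sum_m|D_m|m^{\delta/12}<\infty,\qquad\sum_mD_m=C(\Theta).$$

Comparing each of six sums with an integral gives, for $Y\ge1$,
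$$\sum_{m_1^{a_1}\cdots m_6^{a_6}\le Y}\frac1{m_1\cdots m_6}=\frac{(\log Y)^6}{6!\,A_\kappa}+O\big((\log2Y)^5\big).$$
Put $Y=X/m$, multiply by $D_m$ and sum over $m\le X$. $\square$

**Proof of the Theorem.** Insert Propositions 2 and 5 into (5).

*The error terms.* Suppose that $\Theta\ge0$ is multiplicative with bounded local factors, and that its values at the six basic triples add up to $A+O(p^{-\delta/2})$. Then Mertens' estimate gives
$$\sum_{de\le B}\Theta\,\frac rM\le\prod_{p\le B}\Big(1+\frac Ap+O(p^{-1-\delta/2})\Big)\ll\mathcal L^A.$$
We use this three times.

- For $\Theta=Te^{-1/4}$ we have $A=2$, from the triple $(1,2,0)$.
- For $\Theta=T/r$ we have $A=4$, from the triple $(0,1,1)$.
- For $\Theta=\sigma^2(c^2/d)^{\delta/2}$ we have $A=4$, from the four basic triples with $k\ne1$.

The corresponding errors total $O(B\mathcal L^3\cdot\mathcal L^2+B\mathcal L^4)=O(B\mathcal L^5)$.

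Next, by Lemma 6, the sum of $\sigma^2r/M$ over any range $X<d^\kappa e\le2X$ with $X\le B^2$ is $O(\mathcal L^5)$. Since $U=B/(de)$ and $V=d^2e/B$, this bounds the weight of each dyadic range of $U$ or $V$ that occurs. Summing geometric series gives
$$\sum_{de\le B}\sigma^2\frac rM\big(U^{-\delta}+\min(V,V^{-1})^\delta\big)\ll\mathcal L^5.$$

*The main term.* The condition $V>1$ means $d^2e>B$, and $d^2e\le B$ implies $de\le B$. Therefore
$$N(B)=\omega_\infty B\Big(\sum_{de\le B}\theta\,\frac rM-\sum_{d^2e\le B}\theta\,\frac rM\Big)+O(B\mathcal L^5).\tag{12}$$
By Lemma 6, the bracket equals
$$\frac{C(\theta)}{720}\Big(\frac1{288}-\frac1{2880}\Big)\mathcal L^6+O(\mathcal L^5)=\frac{C(\theta)}{230400}\,\mathcal L^6+O(\mathcal L^5).$$

It remains to compute $\sum_{n,k,l}\theta_pp^{-h}$. The triples with $n=0$ are $(0,k,k)$. They contribute
$$1-p^{-2}+\lambda^2\sum_{k\ge1}p^{-k}=\lambda(1+2/p).$$
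For fixed $n\ge1$, the contributions are $p^{-n}$ times the following:

- $2\lambda^2$, from $(n,0,2n)$ and $(n,2n,0)$;
- $(4n-2)\lambda^3$, from $(n,j,2n)$ and $(n,2n,j)$ with $0<j<2n$;
- $\lambda^2(1-2/p)$, from $(n,2n,2n)$;
- $\lambda^2/p$, from all $(n,k,k)$ with $k>2n$.

Their total is
$$\lambda^2\sum_{n\ge1}p^{-n}\Big(3-\frac1p+(4n-2)\lambda\Big)=\lambda\Big(\frac5p+\frac1{p^2}\Big).$$
Hence $\sum_{n,k,l}\theta_pp^{-h}=\lambda(1+7/p+1/p^2)$, and so $C(\theta)=\prod_p\omega_p$. This proves the Theorem. $\blacksquare$
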